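# Norms of partial sums of filter bases: a proof by the second-derivative test

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kadets and Manskova proved that a sequence $a_n>1$ is the sequence of norms of the partial sum operators of a basis with respect to some free filter if and only if $\sum 1/a_n=\infty$. They also characterized such sequences for each fixed filter. Their proof rests on Ball's plank theorem. We give a short, self-contained proof of both results, in which the plank theorem is replaced by one minimization and the second-derivative test. The same argument characterizes the possible norms in $\ell_p$ for $1<p\le 2$. For $1<p<2$ it also answers a question left open in their paper.

## 1. Introduction

Spaces are real, as in [KM]. Let $\mathfrak F$ be a *free* filter on $\mathbb N$, that is, a proper filter containing all cofinite sets. A set $I\subset\mathbb N$ is *negligible* if $\mathbb N\setminus I\in\mathfrak F$. Finite sets are negligible, and so are subsets and finite unions of negligible sets. The set $\mathbb N$ is not. We write $y_n\to_{\mathfrak F}y$ if $\{n:\|y_n-y\|\ge\varepsilon\}$ is negligible for every $\varepsilon>0$.

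A sequence $(v_k)$ in a Banach space $X$ is an *$\mathfrak F$-basis* if for each $x\in X$ there is a unique scalar sequence $(\lambda_k)$ such that
$$S_nx:=\sum_{k=1}^n\lambda_kv_k\ \to_{\mathfrak F}\ x .$$
The statement $\|S_n\|=a_n$ includes the requirement that $S_n$ be bounded.

A positive sequence $(a_n)$ is *$(\mathfrak F,p)$-admissible* if every set $I\subset\mathbb N$ with $\sum_{n\in I}a_n^{-p}<\infty$ is negligible. This is [KM, Definition 3.8] in contrapositive form.

### The theorem

**Theorem A** (Kadets–Manskova [KM, Theorems 4.5 and 5.4]). *Let $(a_n)\subset(1,\infty)$. For each free filter $\mathfrak F$ the following are equivalent.*

- *(a) The sequence $(a_n)$ is $(\mathfrak F,1)$-admissible.*
- *(b) The space $\ell_1$ has an $\mathfrak F$-basis with $\|S_n\|=a_n$ for all $n$.*
- *(c) Some infinite-dimensional Banach space has an $\mathfrak F$-basis with $\|S_n\|=a_n$ for all $n$.*

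*These conditions hold for some free filter if and only if $\sum_n 1/a_n=\infty$. In that case they hold for the summable filter $\{A:\sum_{n\notin A}1/a_n<\infty\}$.*

### Previous proofs

The hard implication is (c)⇒(a). In [KM] it is deduced from Ball's plank theorem [B1], which implies that if $f_n\in X^*$ and $\sum\|f_n\|^{-1}<\infty$, then some vector $z$ satisfies $|f_n(z)|\ge1$ for all $n$.

The shortest proof of Ball's theorem that I know is the recent one of Akopyan and Polyanskii [AP]. It reduces to planks of equal width, optimizes over orthonormal bases to symmetrize a matrix, and then optimizes over signs in the manner of Bang. It treats finitely many planks, so the application here also needs a limiting argument.

The Hilbert space analogue of Theorem A, with exponent $2$, is [KM, Theorem 4.6]. It rests, through [K], on Ball's complex plank theorem [B2]. Ortega-Moreno's streamlined proof of that theorem [O] maximizes a weighted product over a complex sphere. It then uses Lagrange multipliers, an auxiliary circle and the maximum principle for subharmonic functions.

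### What is new

**A simpler proof of Theorem A.** A finite union of negligible sets is negligible, so four vectors serve our purpose as well as the single vector $z$. Four vectors are easier to find, because $\mathbb R^4$ carries the bounded superharmonic function $1/(1+|t|^2)$. We minimize one smooth function built from it, and the required inequality follows from the sign of a Laplacian at the minimum.

The proof needs no equalization of widths, symmetrization, choice of signs or complex analysis. Beyond calculus, it uses only the Hahn–Banach theorem and basic Hilbert space facts, namely the Riesz representation and weak compactness of balls. It does not reprove the plank theorems, whose sharp one-vector conclusions are not needed here. Sections 2 and 3 contain the entire proof.

**The sharp exponent in $\ell_p$.** Section 4 proves the following by the same method.

**Theorem B.** *Let $1<p\le2$, let $\mathfrak F$ be a free filter, and let $(a_n)$ be a positive sequence.*

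1. *Suppose all $a_n>1$. Then $\ell_p$ has an $\mathfrak F$-basis with $\|S_n\|=a_n$ for all $n$ if and only if $(a_n)$ is $(\mathfrak F,p)$-admissible.*
2. *There are $f_n\in\ell_p^*$ with $\|f_n\|=a_n$ and $f_n(x)\to_{\mathfrak F}0$ for all $x\in\ell_p$ if and only if $(a_n)$ is $(\mathfrak F,p)$-admissible.*
3. *There are $f_n\in\ell_p^*$ with $\|f_n\|=a_n$ having $0$ as a weak-star cluster point if and only if $\sum_n a_n^{-p}=\infty$.*

The case $p=2$ and all the "if" parts were known [K, S, KM]. For $1<p<2$, the "only if" parts were known with $p$ replaced by any exponent $1\le s<p$, by a result of Shkarin [S]; see [KM, Theorems 2.11, 3.7 and 4.3]. The endpoint $s=p$ is posed as an open question in [KM], after Theorem 2.10. I know of no earlier solution.

## 2. Four vectors

**Lemma 1.** *Let $I\subset\mathbb N$, and let $(g_n)_{n\in I}$ be nonzero vectors in a Hilbert space $H$ with $W:=\sum_{n\in I}\|g_n\|^{-2}<\infty$. Then there are $h_1,\dots,h_4\in H$ such that*
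$$\sum_{j=1}^4\langle g_n,h_j\rangle^2\ge1\qquad\text{for all }n\in I .$$

*Proof.* For $t\in\mathbb R^4$ put $\varphi(t)=1/(1+|t|^2)$. Then $\partial_j^2\varphi=-2\varphi^2+8t_j^2\varphi^3$, so
$$\Delta\varphi=-8\varphi^2+8|t|^2\varphi^3=-8\varphi^3. \tag{1}$$
For $h=(h_1,\dots,h_4)\in H^4$ write $\|h\|^2=\sum_j\|h_j\|^2$ and $G_nh=(\langle g_n,h_j\rangle)_{j=1}^4\in\mathbb R^4$. We want $|G_nh|\ge1$ for all $n\in I$.

Suppose first that $I$ is finite. Replacing $H$ by the span of the $g_n$, we may assume that $H$ is finite-dimensional. The smooth function
$$E(h)=\|h\|^2+8\sum_{n\in I}\frac{\varphi(G_nh)}{\|g_n\|^2}$$
tends to infinity with $\|h\|$, so it attains its minimum at some $h$. This point satisfies
$$\|h\|^2\le E(h)\le E(0)=8W. \tag{2}$$

Fix $m\in I$ and put $u=g_m/\|g_m\|$. The function on $\mathbb R^4$ given by
$$F(t)=E(h_1+t_1u,\dots,h_4+t_4u)=\sum_{j=1}^4\|h_j+t_ju\|^2+8\sum_{n\in I}\frac{\varphi\big(G_nh+\langle g_n,u\rangle t\big)}{\|g_n\|^2}$$
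has a minimum at $t=0$. By the second-derivative test and (1),
$$0\le\Delta F(0)=8-64\sum_{n\in I}\frac{\langle g_n,u\rangle^2}{\|g_n\|^2}\,\varphi(G_nh)^3\le 8-64\,\varphi(G_mh)^3 ,$$
where the last step keeps only the term $n=m$. Thus $\varphi(G_mh)\le\frac12$, which means $|G_mh|\ge1$.

If $I$ is infinite, apply the finite case to its first $N$ elements, obtaining $h^{(N)}\in H^4$. By (2) these points are bounded, so a subsequence converges weakly to some $h$. For each $m\in I$ we have $G_mh^{(N)}\to G_mh$ along this subsequence, so $|G_mh|\ge1$. ∎

**Lemma 2.** *Let $I\subset\mathbb N$, and let $(f_n)_{n\in I}$ be nonzero bounded linear functionals on a Banach space $X$ with $\sum_{n\in I}\|f_n\|^{-1}<\infty$. Then there are $z_1,\dots,z_4\in X$ such that*
$$\max_{1\le j\le4}|f_n(z_j)|\ge\tfrac12\qquad\text{for all }n\in I. \tag{3}$$

*Proof.* Choose unit vectors $x_n\in X$ with $f_n(x_n)\ge\|f_n\|/2$. By the Cauchy–Schwarz inequality, the series
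$$Jh=\sum_{n\in I}h(n)\,\|f_n\|^{-1/2}x_n$$
converges absolutely and defines a bounded operator $J:\ell_2(I)\to X$. Let $g_n\in\ell_2(I)$ represent the functional $f_n\circ J$. The $n$-th coordinate of $g_n$ is $\|f_n\|^{-1/2}f_n(x_n)\ge\|f_n\|^{1/2}/2$. Hence
$$\sum_{n\in I}\|g_n\|^{-2}\le4\sum_{n\in I}\|f_n\|^{-1}<\infty .$$
Take $h_1,\dots,h_4$ from Lemma 1 and put $z_j=Jh_j$. Then $\sum_jf_n(z_j)^2\ge1$ for all $n\in I$, which gives (3). ∎

## 3. Proof of Theorem A

**(c)⇒(a).** Suppose $\sum_{n\in I}1/a_n<\infty$. We must show that $I$ is negligible. After removing finitely many indices, we may assume that $a_n>2$ on $I$. Then
$$\|\mathrm{Id}-S_n\|\ge a_n-1>a_n/2\qquad(n\in I).$$
By the Hahn–Banach theorem there are norm-one functionals $\psi_n$ such that $f_n=\psi_n\circ(\mathrm{Id}-S_n)$ has norm greater than $a_n/2$. Lemma 2 gives $z_1,\dots,z_4$ satisfying (3). Since $|f_n(z)|\le\|z-S_nz\|$ for every $z$,
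$$I\subset\bigcup_{j=1}^4\big\{n:\|z_j-S_nz_j\|\ge\tfrac12\big\}.$$
Each of these four sets is negligible, because $S_nz_j\to_{\mathfrak F}z_j$. So $I$ is negligible.

**(a)⇒(b).** We use the system of [KM, Example 4.4], with explicit weights. Let $(e_k)$ be the unit vector basis of $\ell_1$, and let $P_n$ be the projection onto the first $n$ coordinates. Starting from $b_1=1$, define
$$v_n=\sum_{k=1}^nb_ke_k,\qquad b_{n+1}=\frac{\|v_n\|}{a_n},\qquad v_n^*(x)=\frac{x(n)}{b_n}-\frac{x(n+1)}{b_{n+1}}. \tag{4}$$
The functionals $v_k^*$ are bounded, and $v_k^*(v_n)=\delta_{kn}$. Put $S_nx=\sum_{k\le n}v_k^*(x)v_k$. For $i\le n$, the $i$-th coordinate of $S_nx$ telescopes to $x(i)-b_i\,x(n+1)/b_{n+1}$, and the other coordinates vanish. Therefore
$$S_nx=P_nx-a_n\,x(n+1)\,\frac{v_n}{\|v_n\|}. \tag{5}$$

*Norms.* By (5), $\|S_ne_k\|$ equals $1$ for $k\le n$, equals $a_n$ for $k=n+1$, and equals $0$ otherwise. On $\ell_1$ this gives $\|S_n\|=\sup_k\|S_ne_k\|=a_n$.

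*Convergence.* Fix $x\in\ell_1$ and $\varepsilon>0$. The set $I=\{n:a_n|x(n+1)|\ge\varepsilon\}$ satisfies $\sum_{n\in I}1/a_n\le\|x\|/\varepsilon$, so it is negligible by (a). Thus $S_nx-P_nx\to_{\mathfrak F}0$ by (5). Since $P_nx\to x$, we get $S_nx\to_{\mathfrak F}x$.

*Uniqueness.* Suppose $\sum_{k\le n}\lambda_kv_k\to_{\mathfrak F}x$. The bounded functional $v_m^*$ takes the value $\lambda_m$ on these sums for all $n\ge m$. Since $\mathfrak F$ is free, $\lambda_m=v_m^*(x)$.

**(b)⇒(c)** is trivial.

**The last two assertions.** If (a) holds for some free filter, then $\sum_n1/a_n=\infty$, because $\mathbb N$ is not negligible. Conversely, if this series diverges, then $\{A:\sum_{n\notin A}1/a_n<\infty\}$ is a free filter, and (a) holds for it by definition. ∎

## 4. Proof of Theorem B

In $\ell_p$, a different choice of the operator $J$ improves the exponent in Lemma 2.

**Lemma 3.** *Let $1<p\le2$, and let $(f_n)_{n\in I}$ be nonzero elements of $\ell_p^*$ with $\sum_{n\in I}\|f_n\|^{-p}<\infty$. Then there are $z_1,\dots,z_4\in\ell_p$ satisfying (3).*

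*Proof.* Choose $y_n\in\ell_p$ with $f_n(y_n)=1$ and $\|y_n\|\le2/\|f_n\|$. Define $s=(\sum_{n\in I}|y_n|^p)^{1/p}$ coordinatewise. Then $\|s\|_p^p=\sum_n\|y_n\|^p<\infty$, so $\nu(\{i\})=s(i)^p$ defines a finite measure on $\Omega=\{i:s(i)>0\}$.

Let $H=L_2(\Omega,\nu)$. Put $Jh=sh$ on $\Omega$ and $Jh=0$ elsewhere. By Hölder's inequality,
$$\|Jh\|_p=\|h\|_{L_p(\nu)}\le\nu(\Omega)^{1/p-1/2}\|h\|_H ,$$
so $J:H\to\ell_p$ is bounded. Let $g_n\in H$ represent $f_n\circ J$.

The functions $k_n=y_n/s$ on $\Omega$ satisfy $|k_n|\le1$, so pointwise
$$\sum_{n\in I}k_n^2\le\sum_{n\in I}|k_n|^p=1 .$$
Also $Jk_n=y_n$, so $1=\langle g_n,k_n\rangle\le\|g_n\|_H\|k_n\|_H$. Consequently
$$\sum_{n\in I}\|g_n\|_H^{-2}\le\sum_{n\in I}\|k_n\|_H^2\le\nu(\Omega)<\infty .$$
Take $h_1,\dots,h_4$ from Lemma 1 and put $z_j=Jh_j$. ∎

**The "only if" parts.** For part 1, suppose $\sum_{n\in I}a_n^{-p}<\infty$. The proof of (c)⇒(a), with Lemma 3 in place of Lemma 2, shows that $I$ is negligible.

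For part 2, suppose again that $\sum_{n\in I}a_n^{-p}<\infty$. By Lemma 3, $I$ is covered by the four negligible sets $\{n:|f_n(z_j)|\ge\frac12\}$.

For part 3, suppose $\sum_na_n^{-p}<\infty$ and apply Lemma 3 with $I=\mathbb N$. Then $\{f:\max_j|f(z_j)|<\frac12\}$ is a weak-star neighbourhood of $0$ containing no $f_n$.

**The "if" parts.** Let $(a_n)$ be $(\mathfrak F,p)$-admissible. For $x\in\ell_p$ and $\varepsilon>0$, the set $I=\{n:a_n|x(n+1)|\ge\varepsilon\}$ satisfies $\sum_{n\in I}a_n^{-p}\le\|x\|^p/\varepsilon^p$. Hence
$$a_n\,x(n+1)\to_{\mathfrak F}0\qquad\text{for all }x\in\ell_p. \tag{6}$$
This proves part 2, with $f_n(x)=a_nx(n+1)$.

For part 3, apply part 2 to the free filter $\{A:\sum_{n\notin A}a_n^{-p}<\infty\}$. A limit along a free filter is a cluster point.

For part 1, let $q=p/(p-1)$ and $c_n=(a_n^q-1)^{1/q}$, so that $0<c_n<a_n$. Carry out the construction (4) in $\ell_p$, with $c_n$ in place of $a_n$. As before,
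$$S_nx=P_nx-c_n\,x(n+1)\,\frac{v_n}{\|v_n\|}.$$
By (6), $S_nx\to_{\mathfrak F}x$, and the proof of uniqueness is unchanged. Hölder's inequality gives
$$\|S_nx\|\le\|P_nx\|+c_n|x(n+1)|\le(1+c_n^q)^{1/q}\|x\|=a_n\|x\| .$$
Equality holds for $x=v_n/\|v_n\|-c_n^{q-1}e_{n+1}$, since then $\|S_nx\|=a_n^q$ and $\|x\|=a_n^{q-1}$. Thus $\|S_n\|=a_n$. ∎

## 5. Sources of the ideas

The statement of Lemma 1 also follows from the complex plank theorem, even with two vectors. Kadets [K] used that theorem in this way to study weak cluster points. Likewise, the statement of Lemma 2 follows from [B1]. The contribution here is the direct proof, which I have not seen elsewhere.

Finding an uncovered point by optimization is the common theme of plank proofs [B1, B2, O, AP], and subharmonicity is used in [O]. Pulling functionals back to a Hilbert space, as in Lemma 2, is already present in [B1] and [AP]. The function $\varphi$ is the classical Aubin–Talenti extremal for the Sobolev inequality in $\mathbb R^4$. Lemma 3 uses a change of density in the style of Maurey [M]. The basis (4) is that of [KM], where the weights are chosen by the intermediate value theorem and convergence is obtained through cluster-point lemmas.

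## References

[AP] A. Akopyan and A. Polyanskii, *A short proof of Ball's plank theorem*, arXiv:2609.36163 (2026).

[B1] K. Ball, *The plank problem for symmetric bodies*, Invent. Math. 104 (1991), 535–543.

[B2] K. Ball, *The complex plank problem*, Bull. London Math. Soc. 33 (2001), 433–442.

[K] V. Kadets, *Weak cluster points of a sequence and coverings by cylinders*, arXiv:math/0312131 (2003).

[KM] V. Kadets and M. Manskova, *Norms of partial sums operators for a basis with respect to a filter*, arXiv:2509.20002 (2025).

[M] B. Maurey, *Théorèmes de factorisation pour les opérateurs linéaires à valeurs dans les espaces $L^p$*, Astérisque 11 (1974).

[O] O. Ortega-Moreno, *The complex plank problem, revisited*, arXiv:2111.03961 (2021).

[S] S. Shkarin, *Non-sequential weak supercyclicity and hypercyclicity*, J. Funct. Anal. 242 (2007), 37–77; arXiv:1209.1462.
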